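\documentclass[11pt,a4paper]{article}
\usepackage[textwidth=6.5in,textheight=9.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bfS}{\mathbf{S}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
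\newtheorem{example}[equation]{Example}

\title{Conformal correspondences and a Ferrand--Obata theorem\\ for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the form of a conformal action, in the sense of Masters and Rennie, of a discrete quantum group on the Dirac spectral triple of a closed spin manifold. Without any smoothness hypothesis, every such action is carried by finite conformal correspondences weighted by Lipschitz fields of projections. Conversely, on a manifold which nontrivially covers another, every conformal correspondence occurs in an action of the dual of a free unitary quantum group. We deduce a quantum Ferrand--Obata theorem: essential actions exist precisely when the manifold is conformal to a flat manifold or a spherical space form. As a further application, we characterise arithmetic hyperbolic manifolds by their quantum symmetries. The main tools are a high-frequency limit of the equivariance condition and a Liouville theorem for multivalued maps.
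\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Our subject is the conformal symmetry of an ordinary Riemannian manifold under a discrete quantum group. We describe such symmetries geometrically, construct many which are not classical, and prove the corresponding Ferrand--Obata theorem. Its list of exceptional manifolds is longer than the classical one.

A group of conformal transformations is \emph{essential} if it preserves no metric in the conformal class. By the theorem of Ferrand and Obata \cite{Obata,Ferrand,Schoen}, the round sphere is the only closed manifold with an essential conformal group. In noncommutative geometry, the conformal class is recorded by the Fredholm module of the Dirac operator \cite{Bar}. Masters and Rennie \cite{MR} introduced conformal equivariance for the unbounded operator itself, under both groups and quantum groups, and showed that it yields classes in equivariant KK-theory. Citing Ferrand and Obata, they suggest in \cite[\S4]{MR} that large conformal groups remain scarce in noncommutative geometry, and their principal quantum example lives on a noncommutative space, the Podle\'s sphere. This leaves open what their definition allows on a manifold.

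The literature on compact quantum groups suggests that it should allow nothing new. Goswami and Joardar \cite{GJ} proved that a compact quantum group acting faithfully and isometrically on a closed connected manifold is a group, and Goswami \cite{Goswami} extended this to all smooth actions; see also \cite{CG}. The non-classical actions on connected spaces found by Huang \cite{Huang} are on singular spaces, and those of Goswami and Roy \cite{GR} are on noncompact manifolds. Essentiality, however, is a phenomenon of noncompact groups, and it does not depend on the topology of the group. Discrete quantum groups, which include all abstract groups, are therefore a natural setting for the question.

\bigskip

Throughout, $M$ is a closed connected Riemannian spin manifold of dimension $n\geq2$, with Dirac operator $D$. An action of a discrete quantum group assigns to each irreducible representation $r$ of the dual a homomorphism $\alpha_r:C(M)\to C(M,M_{N_r}(\bbC))$, implemented by a unitary $V^r$ on $\bbC^{N_r}$-valued spinors. The definition in \cite{MR} places no smoothness condition on $\alpha_r$, and its conformal factors are abstract operators, which need not be local. In \S\ref{sec:structure} we show that the action is nevertheless geometric. A \emph{conformal correspondence} of $M$ is a pair of finite coverings $s,t:Y\to M$ which induce the same orientation and satisfy $t^*g=\lambda^2s^*g$ for a positive function $\lambda$. The following is Theorem \ref{thm:structure}.

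\begin{theorem*}
Let a discrete quantum group act conformally on $M$. For each $r$ there are a conformal correspondence $(Y,s,t)$ and a Lipschitz field of projections $P$ on $Y$ such that
\[ \alpha_r(f)(x)=\sum_{s(y)=x}f(t(y))P(y). \]
The matrix function $\mu(x)=\sum_{s(y)=x}\lambda(y)^{-1/2}P(y)$ is a conformal factor: $V^rDV^{r*}-\mu D\mu$ is bounded.
\end{theorem*}

For a group, $s$ and $t$ are diffeomorphisms. In \S\ref{sec:existence} we show that quantum groups detect the other correspondences as well. The construction uses smooth families of the magic unitaries of Wang \cite{Wang98}, in the spirit of Voigt's quantum permutations of infinite sets \cite{Voigt23}; related notions of quantum homeomorphism appear in \cite{Voigt26,WWZ}. Theorem \ref{thm:existence} gives

\begin{theorem*}
Suppose that $M$ is a conformal covering, of degree at least two, of an oriented manifold. Then every conformal correspondence of $M$ occurs in a smooth conformal action of the dual of a free unitary quantum group $U_N^+$.
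\end{theorem*}

In \S\ref{sec:FO} we combine these two results with Ferrand's theorem, applied to the universal cover of $M$. The outcome is our main result, Theorem \ref{thm:FO}.

\begin{theorem*}
The manifold $M$ admits an essential conformal action of a discrete quantum group if and only if it is conformally equivalent to a flat manifold or a spherical space form.
\end{theorem*}

So essential symmetry does remain scarce, but flat tori, lens spaces and the Poincar\'e homology sphere all possess it. In negative curvature every action is inessential, but it can still be large. Theorem \ref{thm:arithmetic} shows that a closed hyperbolic spin manifold is arithmetic exactly when its nontrivial finite covers carry ergodic conformal actions.

The proof of the first theorem has three steps. Conjugating the equivariance condition by rapidly oscillating functions shows that the joint eigenvalues of $\alpha_r$ are conformal maps wherever their multiplicities are constant. A Liouville theorem for multivalued maps, proved in Appendix \ref{app}, continues these maps across the set where eigenvalues collide. Finally, the next order of the high-frequency expansion controls the eigenprojections and the conformal factor. The first two steps use the finite dimension of the blocks $r$, and we make no claim for general locally compact quantum groups.

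\section{Conformal equivariance for discrete quantum groups}
\label{sec:structure}

Write $g$ for the metric of $M$, $S$ for the spinor bundle, and $H=L^2(M,S)$. Clifford multiplication $c(\xi)$ by a real covector is self-adjoint, with $c(\xi)^2=|\xi|^2$ and $[D,f]=-ic(df)$. We use the same symbols for operators on $H$ and their amplifications to $H\otimes\bbC^N$. On either space, $W$ denotes the domain of $D$, which is the Sobolev space $W^{1,2}$, and $\Lip(D)$ is the $*$-algebra of bounded operators which preserve $W$ and have bounded commutator with $D$. We write $T\equiv T'$ when $T-T'$ is bounded.

A discrete quantum group $\bbG$ has function algebra $C_0(\bbG)=\bigoplus_rM_{N_r}(\bbC)$. An action on $C(M)$ has as its components unital $*$-homomorphisms $\alpha_r:C(M)\to C(M,M_{N_r}(\bbC))$. Making $H$ equivariant amounts to choosing a unitary corepresentation $V=(V^r)$ of $C_0(\bbG)$ on $H$ with
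\[ V^rfV^{r*}=\alpha_r(f)\qquad(f\in C(M)). \]
When $n$ is even, the $V^r$ are required to preserve the grading. The following is the definition of Masters and Rennie, written out for this situation.

\begin{definition}
\label{def:conformal}
\cite[\S4.3]{MR}
Let $\mu_r$ be bounded invertible (even) operators on $H\otimes\bbC^{N_r}$. For $a\in\Lip(D)$ acting on $H$, let $\mathscr S_a$ consist of the multipliers $(m_r)$ of $C_0(\bbG)$ for which each $q=a\otimes m_r$ has the following properties: the operators $q\mu_r$ and $q\mu_r^{-1*}$ lie in $\Lip(D)$ and map $W$ into $V^rW$, and
\[ (V^rDV^{r*}q-q\mu_rD\mu_r^*)\mu_r^{-1*} \]
is bounded. Let $\mathscr Q$ consist of those $a$ for which $C_0(\bbG)\mathscr S_a$ and $\mathscr S_aC_0(\bbG)$ both have dense span in $C_0(\bbG)$. The spectral triple $(C(M),H,D)$ is \emph{conformally equivariant} if, for some choice of the $\mu_r$, the closed spans of $C(M)\mathscr Q$ and $\mathscr QC(M)$ both contain $C(M)$. We then say that $\bbG$ \emph{acts conformally on $M$}. The triple is \emph{uniformly equivariant} if one may take every $\mu_r=1$.
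\end{definition}

These conditions hold, with $1\in\mathscr Q$, whenever
\begin{equation}
\label{eq:sufficient}
V^rW=W,\qquad\mu_r^{\pm1}\in\Lip(D),\qquad V^rDV^{r*}\equiv\mu_rD\mu_r^*\qquad\text{for all }r.
\end{equation}
We call an action \emph{smooth} if each $\alpha_r$ preserves smoothness, and \emph{classical} if each $\alpha_r$ is a direct sum of pullbacks by homeomorphisms.

\begin{definition}
Let $X$ and $X'$ be closed oriented conformal manifolds, not necessarily connected. A \emph{conformal correspondence} from $X$ to $X'$ is a closed manifold $Y$ with local diffeomorphisms $s:Y\to X$ and $t:Y\to X'$ which induce the same orientation and conformal structure on $Y$. The \emph{germ} of $y\in Y$ is the germ at $s(y)$ of $\varphi_y=t\circ s^{-1}$, using the local inverse of $s$ through $y$. When $X=X'=M$, we define $\lambda:Y\to(0,\infty)$ by $t^*g=\lambda^2s^*g$.
\end{definition}

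The proof of the next theorem will be completed in \S\ref{sec:projections}.

\begin{theorem}
\label{thm:structure}
Let $\bbG$ act conformally on $M$. For each $r$ there are a conformal correspondence $(Y,s,t)$ of $M$, whose points have distinct germs, and a Lipschitz map $P$ from $Y$ to the nonzero projections in $M_{N_r}(\bbC)$, such that
\begin{equation}
\label{eq:alpha}
\alpha_r(f)(x)=\sum_{s(y)=x}f(t(y))P(y)\qquad(f\in C(M),\ x\in M).
\end{equation}
Moreover, $V^rW=W$ and
\begin{equation}
\label{eq:factor}
V^rDV^{r*}\equiv\Lambda^{-1/2}D\Lambda^{-1/2},\qquad\text{where}\quad\Lambda(x)=\sum_{s(y)=x}\lambda(y)P(y).
\end{equation}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Taking $f=1$ shows that the projections in a fibre of $s$ sum to $1$, so are mutually orthogonal.
\item The germs of $Y$ are determined by $\alpha_r$; see the paragraph following Lemma \ref{lem:coincidence}. As $r$ varies, we call them the \emph{germs of the action}.
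\item When $N_r=1$, the theorem says that a homeomorphism for which the Dirac spectral triple is conformally equivariant is a smooth conformal diffeomorphism.
\end{enumerate}
\end{remarks}

\subsection{Motivating examples}

\begin{example}
Let $M=\bbR^n/\bbZ^n$ with the trivial spin structure, and let $\sigma$ be the unitary given by the translation $\varphi(x)=x+e_1/2$. The projection $p(x)$ onto $(\cos2\pi x_1,\sin2\pi x_1)\in\bbC^2$ is $\varphi$-invariant. So $U=p+\sigma(1-p)$ is a unitary on $H\otimes\bbC^2$, and
\[ UfU^*=fp+(f\circ\varphi)(1-p),\qquad UDU^*\equiv D. \]
By Proposition \ref{prop:action} below, this formula for $UfU^*$ extends to an action of the dual of $U_2^+$. The action is not classical, because the values of $p$ do not commute. The bounded difference $UDU^*-D$ comes from the derivative of $p$.
\end{example}

\begin{example}
On the same torus, $s(x)=x$ and $t(x)=2x$ define a conformal correspondence. Its germ at $0$ fixes $0$ and has $\lambda=2$, so is an isometry for no metric. This germ belongs to no conformal diffeomorphism of the torus, but Theorem \ref{thm:existence} will show that it belongs to a quantum group action.
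\end{example}

\subsection{Technical preliminaries}

For the rest of \S\ref{sec:structure}, fix a conformal action and a block $r$, and abbreviate
\[ U=V^r,\qquad\alpha=\alpha_r,\qquad N=N_r,\qquad D'=UDU^*,\qquad c'(\xi)=Uc(\xi)U^*. \]
Our first task is to replace Definition \ref{def:conformal} by a single operator identity.

\begin{lemma}
\label{lem:normal}
We have $UW=W$. There are bounded operators $\nu=\nu^*$ and $B$, and a constant $C\geq1$, such that
\begin{equation}
\label{eq:normal}
D'=\nu D+B\quad\text{on }W,\qquad C^{-1}\leq\nu\leq C.
\end{equation}
If the triple is uniformly equivariant, we may take $\nu=1$ and $C=1$.
\end{lemma}
\begin{proof}
By the Neumann series and the bound $\|[D,a^k]\|\leq k\|a\|^{k-1}\|[D,a]\|$, an element of $\Lip(D)$ has its inverse in $\Lip(D)$ if it is at distance less than one from the identity, or if it is positive and invertible.

Write $\mu=\mu_r$. The density conditions provide finitely many operators $q_j$ of the kind considered in Definition \ref{def:conformal}, and smooth matrix functions $b_j,b_j'$, such that $\sum b_jq_j$ and $\sum q_jb_j'$ are at distance less than one from the identity. With $v=\sum b_jq_j$, the operators $v^{-1}$, $v\mu$ and $v\mu^{-1*}$ lie in $\Lip(D)$. Hence $\mu^{\pm1}\in\Lip(D)$. It follows that $q_jW=q_j\mu W\subseteq UW$ and $D'q_j\equiv q_j\mu\mu^*D$ on $W$.

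Since $\sum q_jb'_j$ is surjective, $w=\sum q_jq_j^*$ is invertible. So $W=wW\subseteq UW$ and, on $W$,
\[ D'=D'ww^{-1}\equiv\nu_0D,\qquad\nu_0=\Big(\sum q_j\mu\mu^*q_j^*\Big)w^{-1}\in\Lip(D). \]
As a product of two positive invertible operators, $\nu_0$ has spectrum in $(0,\infty)$. It equals $1$ if $\mu=1$. The restriction of $D'+i$ to $W$ is injective and, as a map from $W$ to $H\otimes\bbC^N$, it is a compact perturbation of the index-zero Fredholm operator $\nu_0D$. It is therefore surjective, and $UW=W$.

Because $D'$ is symmetric, $(\nu_0-\nu_0^*)D$ is bounded, so $\nu_0-\nu_0^*$ is compact. The real part of $\nu_0$ thus has essential spectrum in $(0,\infty)$. Adding to it a suitable self-adjoint smoothing operator of finite rank gives a positive invertible $\nu$ with $\nu D\equiv\nu_0D$.
\end{proof}

We record two identities for later use. For real $f\in C^\infty(M)$ and $\tau\in\bbR$, conjugation by $U$ gives
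\begin{equation}
\label{eq:oscillate}
e^{-i\tau\alpha(f)}D'e^{i\tau\alpha(f)}=D'+\tau c'(df)\quad\text{on }W.
\end{equation}
Since $\nu$ is self-adjoint, all $\psi,\psi'\in W$ satisfy
\begin{equation}
\label{eq:form}
\langle D'\psi,D\psi'\rangle-\langle D\psi,D'\psi'\rangle=\langle B\psi,D\psi'\rangle-\langle D\psi,B\psi'\rangle.
\end{equation}

\subsection{The high-frequency limit}

Let $f\in C^\infty(M)$ be real. The matrix function $\alpha(f)=UfU^*$ maps smooth sections into $W$, so it is of class $W^{1,2}$. Define a matrix-valued one-form almost everywhere by
\[ a(f)=\sum_\Pi\Pi\,d\alpha(f)\,\Pi, \]
where, at each point, $\Pi$ runs over the eigenprojections of $\alpha(f)$. We use the convention $\sgn0=0$.

\begin{lemma}
\label{lem:limit}
The form $a(f)$ is essentially bounded, and
\[ c'(df)=\alpha(|df|)\sgn c(a(f)),\qquad C^{-1}\alpha(|df|)\leq|c(a(f))|\leq C\alpha(|df|). \]
In particular, $c'(df)$ is a multiplication operator.
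\end{lemma}
\begin{proof}
Put $A=\alpha(f)$. For a smooth section $\psi$, Duhamel's formula gives
\[ e^{-i\tau A}De^{i\tau A}\psi=D\psi+\tau c(a_\tau)\psi,\qquad a_\tau=\frac1\tau\int_0^\tau e^{-i\theta A}\,dA\,e^{i\theta A}\,d\theta. \]
As $\tau\to\infty$, the forms $a_\tau$ converge pointwise to $a(f)$. They are dominated by $|dA|$, so they also converge in $L^2$. Choose a sequence $\tau\to\infty$ along which $e^{-i\tau A}\nu e^{i\tau A}$ converges weakly, to $\nu_\infty$ say. Then $C^{-1}\leq\nu_\infty\leq C$. Conjugating \eqref{eq:normal} by $e^{i\tau A}$, dividing by $\tau$ and using \eqref{eq:oscillate}, we obtain
\[ c'(df)\psi=\nu_\infty c(a(f))\psi. \]
Hence $c(a(f))$ is bounded. The self-adjoint operators $\nu_\infty$ and $c(a(f))$ have a self-adjoint product, so they commute. Therefore $c'(df)$ and $c(a(f))$ have the same sign, and $\nu_\infty|c(a(f))|=|c'(df)|=\alpha(|df|)$. Both assertions follow.
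\end{proof}

For $x\in M$, the representation $f\mapsto\alpha(f)(x)$ is a sum of $N$ point evaluations. Let $\Phi(x)$ be the formal sum of these $N$ points. Then $\Phi$ is a continuous map to the $N$-th symmetric power of $M$. An \emph{isolated branch} of $\Phi$ is a continuous map $\varphi$ on an open set where $\Phi=m[\varphi]+\Psi$, with $m\geq1$ constant and $\varphi(x)$ not among the points of $\Psi(x)$. The spectral projection $P(x)$ belonging to $\varphi(x)$ is locally equal to $\alpha(\rho)(x)$ for a smooth bump function $\rho$. So $P$ is continuous and locally of class $W^{1,2}$.

\begin{proposition}
\label{prop:branch}
Every isolated branch $\varphi$ of $\Phi$ is a smooth orientation-preserving local diffeomorphism with $\varphi^*g=\lambda^2g$, where $C^{-1}\leq\lambda\leq C$. For every smooth one-form $\xi$,
\begin{equation}
\label{eq:clifford}
c'(\xi)P=\lambda^{-1}c(\varphi^*\xi)P.
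\end{equation}
\end{proposition}
\begin{proof}
Let $f$ be smooth and real, and put $h=f\circ\varphi$ and $A=\alpha(f)$. Locally $h=m^{-1}\tr\alpha(f\rho)$, so $\varphi$ is locally of class $W^{1,2}$. Differentiating $AP=hP$ gives $dA\,P+(A-h)\,dP=dh\,P$. Multiplying on the left by the eigenprojection of $A$ for the eigenvalue $h$, which dominates $P$, we find that $a(f)P=dh\,P$. Lemma \ref{lem:limit} now says that, almost everywhere,
\[ C^{-1}|df|\circ\varphi\leq|\varphi^*df|\leq C|df|\circ\varphi,\qquad c'(df)P=(|df|\circ\varphi)\sgn c(\varphi^*df)\,P. \]
Apply this to the rational linear combinations of a system of coordinate functions. The inequalities show that $\varphi$ is locally Lipschitz and that $d\varphi$ is invertible almost everywhere. The equality shows that, at almost every point, $\eta\mapsto|\eta|\,\varphi^*\eta/|\varphi^*\eta|$ is linear. A linear map with every vector as an eigenvector is a scalar, so $\lambda=|\varphi^*\eta|/|\eta|$ is independent of $\eta$. This proves that $\varphi^*g=\lambda^2g$ and \eqref{eq:clifford} hold almost everywhere.

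The Clifford volume element is a constant multiple of the grading if $n$ is even, and of the identity if $n$ is odd. In either case it commutes with $U$. Taking the antisymmetrised product of $n$ instances of \eqref{eq:clifford} therefore gives $\det d\varphi=\lambda^n>0$.

For $n=2$, Weyl's lemma shows that $\varphi$ is holomorphic. For $n\geq3$, we use the following regularity theorem \cite[\S4]{LS}, which goes back to Ferrand, Reshetnyak, Iwaniec and Shefel. A nonconstant continuous $W^{1,n}_{\mathrm{loc}}$ map between smooth Riemannian $n$-manifolds, with Jacobian of constant sign and conformal differential almost everywhere, is a smooth conformal local diffeomorphism. In both cases the bounds on $\lambda$ then hold everywhere.
\end{proof}

\subsection{The spectral projections and the conformal factor}
\label{sec:projections}

Proposition \ref{prop:branch} allows us to apply Theorem \ref{thm:liouville} of the Appendix. It provides a closed set $\Sigma\subseteq M$, locally contained in finitely many submanifolds of codimension two, off which $\Phi$ is locally a sum of isolated branches $\varphi_i$. Write $\lambda_i$ and $P_i$ for their dilations and projections.

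\begin{proposition}
\label{prop:lipschitz}
For $i\neq j$, the components of $P_i\,dP_j$ in an orthonormal coframe have norm at most $C\|B\|$ almost everywhere. Consequently the forms $dP_j$ are uniformly bounded on $M\setminus\Sigma$.
\end{proposition}
\begin{proof}
Let $O$ be a small ball whose closure misses $\Sigma$, such that the $\varphi_k$ embed $\bar O$ with disjoint images. Given a real $h\in C^\infty(M)$, choose a real $f\in C^\infty(M)$ with $f\circ\varphi_k=h$ on $O$ for every $k$. Then $\alpha(f)=h$ over $O$. Let $\psi=P_i\psi_0$ and $\psi'=P_j\psi_0'$, where $\psi_0$ and $\psi_0'$ are smooth and compactly supported in $O$.

Choose a smooth $\rho$ equal to $1$ near $\varphi_i(\bar O)$ and to $0$ near $\varphi_j(\bar O)$. Then $\alpha(\rho)\psi=\psi$ and, by \eqref{eq:clifford}, $c'(d\rho)\psi=0$. So $D'\psi=\alpha(\rho)D'\psi$ is orthogonal to $c(dh)\psi'$. Similarly, $D'\psi'$ is orthogonal to $c(dh)\psi$.

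Now substitute $e^{i\tau h}\psi$ and $e^{i\tau h}\psi'$ into \eqref{eq:form}. By \eqref{eq:oscillate} and \eqref{eq:clifford}, the left side is a polynomial in $\tau$, whose quadratic term vanishes because $P_iP_j=0$. Set $\omega=P_i\,dP_j=-dP_i\,P_j$. By the orthogonality just proved, the coefficient of $\tau$ is
\[ \langle\lambda_i^{-1}c(dh)\psi,D\psi'\rangle-\langle D\psi,\lambda_j^{-1}c(dh)\psi'\rangle=\langle\psi_0,-i\Theta(dh)\psi_0'\rangle, \]
where
\[ \Theta(\xi)=\lambda_i^{-1}c(\xi)c(\omega)-\lambda_j^{-1}c(\omega)c(\xi). \]
The right side of \eqref{eq:form} has modulus at most
\[ \tau\|B\|\big(\|\psi\|\,\|c(dh)\psi'\|+\|c(dh)\psi\|\,\|\psi'\|\big)+O(1). \]
Let $\tau\to\infty$, localise the supports of $\psi_0$ and $\psi'_0$, and let $h$ run through a countable dense set. We find that, almost everywhere, $\|\Theta(\xi)\|\leq2\|B\||\xi|$ for every real covector $\xi$. In an orthonormal coframe $(e^k)$,
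\[ \Theta(e^l)=(\lambda_i^{-1}-\lambda_j^{-1})\omega_l+(\lambda_i^{-1}+\lambda_j^{-1})\sum_{k\neq l}c(e^l)c(e^k)\omega_k. \]
Given $k$, choose $l\neq k$, multiply by $c(e^k)c(e^l)$ and take the normalised trace over $S$. This isolates $(\lambda_i^{-1}+\lambda_j^{-1})\omega_k$ and gives $\|\omega_k\|\leq C\|B\|$. The last assertion follows from $dP_j=\sum_{i\neq j}\big(P_i\,dP_j+(P_i\,dP_j)^*\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If $n\geq3$, Theorem \ref{thm:liouville} says that $\Phi$ is everywhere locally a sum of smooth conformal maps. If $n=2$, the set $\Sigma$ is finite. By Proposition \ref{prop:lipschitz}, continuing a branch around a small circle about a point of $\Sigma$ changes its projection by less than one in norm. Distinct branches have orthogonal projections, so each branch returns to itself. It then extends holomorphically over the puncture, with the same bounds on its dilation. So the conclusion is the same.

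Let $Y$ be the space of germs of these conformal maps, with $s$ and $t$ the source and target maps. Then $s$ is a finite covering and $(Y,s,t)$ is a conformal correspondence. The projections define a map $P$ on $s^{-1}(M\setminus\Sigma)$ with bounded derivative. Almost every line segment in a chart avoids $\Sigma$, so $P$ has a Lipschitz extension to $Y$. Equation \eqref{eq:alpha} holds off $\Sigma$, and hence everywhere.

It remains to prove \eqref{eq:factor}. The local expressions $D_0=\sum_iP_iDP_i$ define a symmetric operator on $W$ with $D_0\equiv D$. So $D'=\nu D_0+B_0$ for a bounded $B_0$. The Lipschitz function $\Lambda$ commutes with every $\alpha(f)$ and $c'(\xi)$. By \eqref{eq:clifford},
\[ [D_0,\alpha(f)]=-i\Lambda c'(df)=\Lambda[D',\alpha(f)]. \]
Thus $T=D'-\Lambda^{-1}D_0$ commutes with $\alpha(C^\infty(M))$. Since $\Lambda^{-1}D_0\equiv\Lambda^{-1/2}D\Lambda^{-1/2}$, we need only show that $T$ is bounded.

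On smooth sections $U^*TU$ is $C^\infty(M)$-linear, so it is multiplication by an $L^2$ section $R$ of $\End(S\otimes\bbC^N)$. Likewise $L=U^*\Lambda U$ is a bounded multiplication operator, which commutes with Clifford multiplication and satisfies $L\geq C^{-1}$. As $D'$ and $D_0$ are symmetric and $[D_0,\Lambda^{-1}]$ is bounded, $R\equiv R^*$. The analogue of \eqref{eq:form} for $D_0$ reads
\[ \langle T\psi,D_0\psi'\rangle-\langle D_0\psi,T\psi'\rangle=\langle B_0\psi,D_0\psi'\rangle-\langle D_0\psi,B_0\psi'\rangle. \]
Replace $\psi,\psi'$ by $e^{i\tau\alpha(f)}\psi,e^{i\tau\alpha(f)}\psi'$, divide by $\tau$, and let $\tau\to\infty$. We find that the form $\langle T\psi,\Lambda c'(df)\psi'\rangle-\langle\Lambda c'(df)\psi,T\psi'\rangle$ is bounded. Every smooth one-form $\xi$ is a finite $C^\infty(M)$-linear combination of exact forms, so
\begin{equation}
\label{eq:R1}
RLc(\xi)\equiv Lc(\xi)R.
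\end{equation}

Choose finitely many smooth real one-forms with $\sum_k\xi_k\otimes\xi_k=g$. The Clifford relations give $\sum_kc(\xi_k)^2=n$ and $\sum_kc(\xi_k)Dc(\xi_k)\equiv(2-n)D$. Conjugating by $U$, we have $\sum_kc'(\xi_k)D'c'(\xi_k)\equiv(2-n)D'$. On each sheet of $Y$, the forms $\lambda_i^{-1}\varphi_i^*\xi_k$ also have tensor squares summing to $g$. By \eqref{eq:clifford}, the same relation therefore holds with $\Lambda^{-1}D_0$ in place of $D'$. Subtracting,
\begin{equation}
\label{eq:R2}
\sum_kc(\xi_k)Rc(\xi_k)\equiv(2-n)R.
\end{equation}
Multiply \eqref{eq:R1}, with $\xi=\xi_k$, on the right by $c(\xi_k)$, and sum over $k$. By \eqref{eq:R2}, the section $nRL+(n-2)LR$ is essentially bounded. Pointwise,
\[ \tr\big(R^*(nRL+(n-2)LR)\big)\geq nC^{-1}\tr(R^*R). \]
Hence $R$ is essentially bounded, and $T$ is a bounded operator.
\end{proof}

\begin{remark}
If $V^rDV^{r*}=D$ for all $r$, then $B=0$, and Proposition \ref{prop:lipschitz} shows that $P$ is locally constant. The projections in a fibre of $s$ are orthogonal, so each component of $Y$ is the graph of an isometry and the action is classical. This is a counterpart of \cite{GJ} for discrete quantum groups. The bounded perturbations permitted by unbounded KK-theory are thus indispensable for the examples of the next section.
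\end{remark}

\section{Quantum symmetries from conformal correspondences}
\label{sec:existence}

We now reverse the direction of Theorem \ref{thm:structure}. The problem is to find a field of projections which sums to the identity along the fibres of both $s$ and $t$.

\subsection{Magic unitaries}

\begin{definition}
cf.\ \cite{Wang98}, \cite[\S3]{Voigt23}
A \emph{magic unitary} of size $N$ from $X$ to $X'$ is a conformal correspondence $(Y,s,t)$ together with a smooth map $P$ from $Y$ to the projections in $M_N(\bbC)$, such that
\[ \sum_{s(y)=x}P(y)=1=\sum_{t(y)=x'}P(y)\qquad(x\in X,\ x'\in X'). \]
Here $P$ may vanish, and distinct points may have the same germ. The \emph{conjugate} is $(Y,t,s,\bar P)$, with entrywise complex conjugation. The \emph{composite} with a magic unitary $(Y',s',t',P')$ from $X'$ to $X''$ is carried by $\{(y,y'):t(y)=s'(y')\}$, with projections $P(y)\otimes P'(y')$.
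\end{definition}

Conjugates and composites are again magic unitaries. We need two basic constructions. The first exchanges the two ends of a correspondence without fixed points.

\begin{lemma}
\label{lem:swap}
Let $(Y,s,t)$ be a conformal correspondence from $X$ to itself with $s(y)\neq t(y)$ for all $y$. There is a magic unitary carried by
\[ (Y,s,t)\sqcup(Y,t,s)\sqcup(X,\mathrm{id},\mathrm{id}) \]
whose projections on the first summand have rank one.
\end{lemma}
\begin{proof}
Cover $Y$ by open sets $O_1,\dots,O_N$ on each of which $s$ and $t$ are injective, with $s(O_i)\cap t(O_i)=\emptyset$. Choose smooth real functions $v_i$, supported in $O_i$, with $\sum v_i^2=1$. Let $p(y)$ be the projection onto the vector $(v_i(y))\in\bbC^N$. If $y\neq y'$ and $\{s(y),t(y)\}$ meets $\{s(y'),t(y')\}$, then no $O_i$ contains both $y$ and $y'$, so $p(y)p(y')=0$. Hence
\[ q(x)=\sum_{s(y)=x}p(y)+\sum_{t(y)=x}p(y) \]
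is a projection. Use $p$, $p$ and $1-q$ on the three summands.
\end{proof}

The second construction says that every finite covering is quantum isomorphic to a trivial one. Write $[d]=\{1,\dots,d\}$.

\begin{lemma}
\label{lem:cover}
Let $\pi:X\to X_0$ be a $d$-fold covering of closed manifolds. There is a smooth, nowhere zero field of projections $Q:X\times[d]\to M_N(\bbC)$, for some $N$, with
\[ \sum_{i\in[d]}Q(x,i)=1,\qquad\sum_{\pi(x)=x_0}Q(x,i)=1. \]
If $\pi$ is conformal and preserves orientation, $Q$ is a magic unitary from $X$ to $X_0\times[d]$, with $s(x,i)=x$ and $t(x,i)=(\pi(x),i)$.
\end{lemma}
\begin{proof}
Let $E\to X_0$ be the flat Hermitian bundle whose fibre at $x_0$ has an orthonormal basis $(\delta_b)$ indexed by the bijections $b:[d]\to\pi^{-1}(x_0)$. Its Chern character equals its rank, so $[E]-\rank E$ is a torsion element of $K^0(X_0)$. Thus $E\otimes\bbC^m$ is stably trivial for some $m$, and it is trivial once $m$ is replaced by a large multiple. Fix a smooth unitary trivialisation, and let $Q(x,i)$ be the projection onto the span of the subspaces $\delta_b\otimes\bbC^m$ with $b(i)=x$. In either of the two sums, each $b$ occurs exactly once.
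\end{proof}

\subsection{Actions of the dual of a free unitary quantum group}

The algebra $C(U_N^+)$ is universally generated by the entries of a matrix $u=(u_{ab})$ such that $u$ and $\bar u=(u_{ab}^*)$ are unitary \cite{Wang95}. A representation of this algebra on $H$ is the same as a corepresentation $(V^r)$ of the function algebra of the dual discrete quantum group $\widehat{U_N^+}$. Every irreducible $r$ is a summand of a tensor product of copies of $u$ and $\bar u$.

A \emph{spin lift} of a conformal correspondence of $M$ is a smooth family of unitaries $\sigma_y:S_{t(y)}\to S_{s(y)}$ such that $\sigma_yc(\xi)=\lambda(y)^{-1}c(\varphi_y^*\xi)\sigma_y$.

\begin{proposition}
\label{prop:action}
Let $(Y,s,t,P)$ be a magic unitary of size $N$ from $M$ to itself, with a spin lift. There is a smooth conformal action of $\widehat{U_N^+}$ on $M$ for which $\alpha_u$ is given by \eqref{eq:alpha}.
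\end{proposition}
\begin{proof}
Define an operator on $H\otimes\bbC^N$ by
\[ (U_P\psi)(x)=\sum_{s(y)=x}\lambda(y)^{n/2}\,(\sigma_y\otimes P(y))\,\psi(t(y)). \]
Using orthogonality in the fibres of $s$, and then in those of $t$,
\[ \|U_P\psi\|^2=\int_Y|P\,\psi\circ t|^2\lambda^n\,s^*\mathrm{vol}=\int_Y|P\,\psi\circ t|^2\,t^*\mathrm{vol}=\|\psi\|^2. \]
The adjoint has the same form, with $s$ and $t$ exchanged, so $U_P$ is unitary. It maps $W$ onto $W$, and it preserves the grading because the germs preserve orientation. Directly from the formula, $U_PfU_P^*$ is given by \eqref{eq:alpha}. By the chain rule and the defining property of $\sigma$, we have $DU_P\equiv\Lambda U_PD$. Hence
\[ U_PDU_P^*\equiv\Lambda^{-1}D\equiv\Lambda^{-1/2}D\Lambda^{-1/2}. \]

Regard $U_P$ as a matrix over $B(H)$. Taking the adjoint of each entry gives the operator associated with the conjugate magic unitary and the lift $\sigma^{-1}$, which is again unitary. So the entries of $U_P$ define a representation of $C(U_N^+)$, and hence a corepresentation $(V^r)$ with $V^u=U_P$.

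The product $(U_P)_{12}(U_{P'})_{13}$ is the operator associated with the composite of $P$ and $P'$. Each $V^r$ is therefore the restriction of some $U_{P''}$ to $H\otimes e\bbC^{N''}$, where $e$ is a constant projection commuting with $U_{P''}$. It follows that $\alpha_r(f)=V^rfV^{r*}$ is a matrix function, smooth when $f$ is. These maps form a coaction, for which the Podle\'s condition is automatic because the quantum group is discrete. If $\Lambda''$ is the function associated with $P''$, then $[(\Lambda'')^{-1},e]D$ is bounded, so $e$ commutes with $\Lambda''$. Thus \eqref{eq:sufficient} holds with $\mu_r=(\Lambda'')^{-1/2}e$.
\end{proof}

\begin{theorem}
\label{thm:existence}
Suppose that there is an orientation-preserving conformal covering $\pi:M\to M_0$ of degree $d\geq2$. For every conformal correspondence $Y$ of $M$, there is a smooth conformal action of some $\widehat{U_N^+}$ on $M$ whose germs include those of $Y$.
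\end{theorem}
\begin{proof}
The maps $y\mapsto(\pi s(y),1)$ and $y\mapsto(\pi t(y),2)$ make $Y$ a conformal correspondence of $M_0\times[d]$ without fixed points. Lemma \ref{lem:swap} gives a magic unitary from $M_0\times[d]$ to itself, with rank-one projections $p(y)$ on $Y$. Compose it on one side with the magic unitary $Q$ of Lemma \ref{lem:cover}, and on the other with the conjugate of $Q$. The result is a magic unitary $(Z,s,t,P)$ from $M$ to itself. For $y\in Y$, the point $((s(y),1),y,(t(y),2))$ of $Z$ has germ $\varphi_y$ and carries the nonzero projection
\[ Q(s(y),1)\otimes p(y)\otimes\overline{Q(t(y),2)}. \]

The two lifts of each germ to the spin structure form a double covering $\hat Z\to Z$, and $\hat Z$ has a tautological spin lift. Lemma \ref{lem:cover}, applied to this covering, gives nonzero projections $Q'(\hat z,1)$ summing to $1$ over each of its fibres. So $P(z)\otimes Q'(\hat z,1)$ is a magic unitary carried by $\hat Z$, and we apply Proposition \ref{prop:action} to it. Every germ carrying a nonzero projection appears in the local decomposition of the eigenvalue map of $\alpha_u$, and so is a germ of the action.
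\end{proof}

\begin{remark}
The covering hypothesis serves only to separate the two ends of $Y$. It is unnecessary when $Y$ has no fixed points. We do not know whether it can be dropped in general.
\end{remark}

\section{The Ferrand--Obata theorem}
\label{sec:FO}

Let $g'=k^2g$, with $k$ smooth and positive. Under the canonical unitary identification of the spaces of spinors, the Dirac operator of $g'$ is $k^{-1/2}Dk^{-1/2}$; see \cite[\S2.1]{MR}.

\begin{definition}
A conformal action of $\bbG$ on $M$ is \emph{inessential} if, for some such $k$, the triple $(C(M),H,k^{-1/2}Dk^{-1/2})$ is uniformly equivariant for the same unitaries $V^r$. Otherwise it is \emph{essential}.
\end{definition}

For groups this is the classical notion, as the next proposition shows.

\begin{proposition}
\label{prop:inessential}
A conformal action is inessential if and only if its germs are all isometries of one smooth metric conformal to $g$. In particular, it is essential if one of its germs fixes a point and has dilation $\lambda\neq1$ there.
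\end{proposition}
\begin{proof}
Suppose that the Dirac triple of $g'$ is uniformly equivariant. Lemma \ref{lem:normal} and Proposition \ref{prop:branch}, applied to $g'$, hold with $C=1$. So the germs are $g'$-isometries.

Conversely, suppose that the germs preserve $k^2g$. On each correspondence of Theorem \ref{thm:structure} we then have $(k\circ t)\lambda=k\circ s$, which says that $\alpha_r(k)\Lambda=k$. These matrix functions are Lipschitz, so \eqref{eq:factor} gives
\[ V^rk^{-1/2}Dk^{-1/2}V^{r*}\equiv\alpha_r(k)^{-1}\Lambda^{-1}D=k^{-1}D\equiv k^{-1/2}Dk^{-1/2}. \]
This is \eqref{eq:sufficient} for the new triple, with $\mu_r=1$. For the last assertion, the dilation of a germ at a fixed point does not depend on the choice of metric in the conformal class.
\end{proof}

\begin{theorem}
\label{thm:FO}
For a closed connected Riemannian spin manifold $(M,g)$ of dimension $n\geq2$, the following are equivalent.
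\begin{enumerate}
\item Some discrete quantum group has an essential conformal action on $M$.
\item For some $N$, the quantum group $\widehat{U_N^+}$ has a smooth essential conformal action on $M$.
\item The metric $g$ is conformal to a metric of constant nonnegative sectional curvature.
\end{enumerate}
\end{theorem}

Clearly (2) implies (1). We show next that (1) implies (3), and treat the two cases of the remaining implication in \S\ref{sec:flat} and \S\ref{sec:spherical}.

\begin{proof}[Proof that (1) implies (3)]
Ferrand's theorem \cite[Theorem A]{Ferrand} (see also \cite{Schoen}) states that the conformal group of a connected Riemannian manifold preserves a smooth metric in the conformal class, unless the manifold is conformal to $\bfS^n$ or $\bbR^n$. We apply it to the universal cover $\tilde M$.

Suppose that the conformal group of $\tilde M$ preserves such a metric. The metric is in particular invariant under deck transformations, so it descends to a metric $g'$ on $M$. Let $Y$ be a connected conformal correspondence of $M$. Both $s$ and $t$ lift to diffeomorphisms $\tilde s,\tilde t:\tilde Y\to\tilde M$, and $\tilde t\circ\tilde s^{-1}$ is a conformal automorphism of $\tilde M$. Therefore $t^*g'=s^*g'$. By Theorem \ref{thm:structure} and Proposition \ref{prop:inessential}, every conformal action on $M$ is then inessential.

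So (1) forces $\tilde M$ to be conformal to $\bfS^n$ or $\bbR^n$. In the first case the deck group is a finite group of M\"obius transformations, and is conjugate to a subgroup of $O(n+1)$. In the second it acts freely by similarities. A similarity of ratio other than one has a fixed point, so the deck group acts by Euclidean isometries. In either case (3) holds.
\end{proof}

Conformal correspondences depend only on the conformal class. To prove that (3) implies (2), we may therefore construct them using the metric of constant curvature.

\subsection{The case of flat manifolds}
\label{sec:flat}

Write $M=\bbR^n/\Gamma$, where $\Gamma$ has translation lattice $\mathcal L$ and finite holonomy group $F$. We use the expanding maps of Epstein and Shub \cite{ES}. The translation parts of the elements of $\Gamma$ define a cocycle $F\to\bbR^n/\mathcal L$, whose cohomology class is annihilated by $|F|$. After a change of origin, they therefore lie in $|F|^{-1}\mathcal L$. With $m=|F|+1$, conjugation by $x\mapsto mx$ multiplies translation parts by $m$, and so maps $\Gamma$ into itself.

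Hence $x\mapsto mx$ descends to an orientation-preserving conformal covering $\pi:M\to M$ of degree $m^n$. Apply Theorem \ref{thm:existence} to this covering and the correspondence $(M,\mathrm{id},\pi)$. The resulting action has a germ which fixes the image of the origin and has dilation $m$. It is essential by Proposition \ref{prop:inessential}.

\subsection{The case of spherical space forms}
\label{sec:spherical}

Write $M=\bfS^n/\Gamma$, with quotient map $q$. Let $\delta$ be the M\"obius transformation given by $x\mapsto2x$ in stereographic coordinates. If $\Gamma$ is trivial, apply Proposition \ref{prop:action} to the graph of $\delta$, with $N=1$. This covers all even $n$, since $M$ is orientable.

Let $n$ be odd. By the classification of spherical space forms \cite[Chapter 7]{Wolf}, $\Gamma$ commutes with an orthogonal complex structure on $\bbR^{n+1}$. Choose a prime $p$ not dividing $|\Gamma|$. The $p$-th roots of unity then act freely on $M$. Indeed, if $\zeta x=\gamma x$ with $x\in\bfS^n$ and $\gamma\in\Gamma$, then $\gamma^px=x$, so $\gamma^p=1$, and hence $\gamma=1$ and $\zeta=1$. Thus $M$ is a $p$-fold Riemannian covering of an oriented manifold.

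Apply Theorem \ref{thm:existence} to the correspondence $(\bfS^n,q,q\circ\delta)$. The resulting action has a germ with a fixed point and dilation $2$, so it is essential. This completes the proof of Theorem \ref{thm:FO}.\qed

\begin{remark}
Unless $M$ is the sphere, the Ferrand--Obata theorem for groups shows that none of these actions is classical. By \cite[\S4.3, \S5.1]{MR}, each makes the fundamental class of $M$ equivariant and gives a conformally generated cycle for the crossed product of $C(M)$ by $\widehat{U_N^+}$.
\end{remark}

\subsection{The case of hyperbolic manifolds}

In negative curvature, Theorem \ref{thm:FO} makes every action inessential. An inessential group of conformal transformations of a closed manifold is relatively compact, and on a hyperbolic manifold it is finite. For quantum groups the situation is different. Call an action \emph{ergodic} if the only $f\in C(M)$ with $\alpha_r(f)=f\otimes1$ for all $r$ are the constants.

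\begin{theorem}
\label{thm:arithmetic}
Let $M_0$ be a closed connected hyperbolic spin manifold, and let $M$ be a connected finite cover of degree at least two. Then $M_0$ is arithmetic if and only if some discrete quantum group acts conformally and ergodically on $M$.
\end{theorem}
\begin{proof}
Write $M=\Gamma\backslash\mathbf H^n$, and let $\Delta$ be the commensurator of $\Gamma$ in the group $G$ of orientation-preserving isometries of $\mathbf H^n$. By Margulis's criterion \cite[Chapter IX]{Margulis}, $\Delta$ is dense in $G$ if $M_0$ is arithmetic, and is a lattice otherwise.

As in the proof of Theorem \ref{thm:FO}, a connected conformal correspondence of $M$ lifts to an element $\gamma\in G$. Both of its coverings are finite, so $\gamma\in\Delta$. Conversely, each $\gamma\in\Delta$ defines a correspondence $(\Gamma\cap\gamma^{-1}\Gamma\gamma)\backslash\mathbf H^n$.

If $\Delta$ is a lattice, there are nonconstant continuous $\Delta$-invariant functions on $\mathbf H^n$. By \eqref{eq:alpha}, they descend to functions on $M$ which are invariant under every conformal action. If $\Delta$ is dense, it contains a finitely generated dense subgroup \cite{BG}. Apply Theorem \ref{thm:existence} to the disjoint union $Y$ of the correspondences defined by its generators. By \eqref{eq:alpha}, an invariant function satisfies $f\circ t=f\circ s$ on $Y$. Its lift to $\mathbf H^n$ is then invariant under a dense subgroup of $G$, and so is constant.
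\end{proof}

\appendix
\section{Appendix}
\label{app}

Fix $C\geq1$. In this Appendix, a \emph{conformal map} is a smooth orientation-preserving local diffeomorphism $\varphi$, from an open subset of $M$ to $M$, with $\varphi^*g=\lambda^2g$ and $C^{-1}\leq\lambda\leq C$.

\subsection{Jets of conformal maps}

Assume that $n\geq3$. We recall the classical fact that conformal maps are governed by a system of finite type; cf.\ \cite{Kobayashi}. Put $u=\lambda^{-1}$. The transformation laws for the Levi-Civita connection and the Schouten tensor $\Sch$ read
\begin{align}
(\nabla d\varphi)(v,w)&=-u^{-1}d\varphi\big(du(v)w+du(w)v-g(v,w)\nabla u\big),\label{eq:jet1}\\
\nabla^2u&=\frac{|du|^2}{2u}\,g+u\,(\varphi^*\Sch-\Sch).\label{eq:jet2}
\end{align}
Let $J\to M$ be the bundle whose fibre at $x$ consists of the triples $(y,A,\xi)$, with $A:T_xM\to T_yM$ an orientation-preserving similarity and $\xi\in T_x^*M$. Reading $u$ as the reciprocal of the ratio of $A$, and $du$ as $\xi$, these equations define a smooth first-order ordinary differential equation in $J$ along any geodesic of $M$. The \emph{jet} $(\varphi,d\varphi,du)$ of a conformal map solves it. In particular, a conformal map on a connected set is determined by its jet at one point.

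\begin{lemma}
\label{lem:bounded}
Along a half-open geodesic segment of finite length in its domain, the jet of a conformal map stays in a compact subset of $J$.
\end{lemma}
\begin{proof}
Since $M$ is compact and $C^{-1}\leq u\leq C$, only $du$ needs to be bounded. Put $\rho=|du|^2/2u$. By \eqref{eq:jet2}, $d\rho=(\varphi^*\Sch-\Sch)(\nabla u,\cdot)$. So $|d\rho|\leq K(1+\rho)$, with $K$ depending only on $M$ and $C$, and Gronwall's inequality applies.
\end{proof}

We say that an arbitrary smooth map $\varphi$ \emph{has jet} $(y,A,\xi)\in J$ at $z$ if $\varphi(z)=y$, $d\varphi_z=A$, and \eqref{eq:jet1} holds at $z$ with the same reading of $u$ and $du$.

\begin{lemma}
\label{lem:coincidence}
If smooth maps $\varphi_1,\varphi_2$ have distinct jets in $J$ at $z$, then near $z$ the set $\{\varphi_1=\varphi_2\}$ is contained in a submanifold of codimension two.
\end{lemma}
\begin{proof}
Let the jets be $(y_i,A_i,\xi_i)$. We may assume that $y_1=y_2$, and work in normal coordinates. An orientation-preserving linear similarity other than the identity has a fixed space of codimension at least two. So if $A_1\neq A_2$, then $A_1-A_2$ has rank at least two, and the implicit function theorem applies to two components of $\varphi_1-\varphi_2$.

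If $A_1=A_2$, let $b\neq0$ be the vector dual to $\xi_1-\xi_2$. By \eqref{eq:jet1}, the quadratic term of $\varphi_1-\varphi_2$ is a nonzero multiple of $A_1(2\langle b,v\rangle v-|v|^2b)$. Since $\big|2\langle b,v\rangle v-|v|^2b\big|=|b||v|^2$, the point $z$ is an isolated zero of $\varphi_1-\varphi_2$.
\end{proof}

Thus two distinct conformal maps on a connected open set agree only on a set of codimension at least two. For $n=2$ the same is true by the identity theorem. In every dimension it follows that a decomposition $\Phi=\sum_j[\varphi_j]$ into conformal maps on a connected open set is unique up to order: two such decompositions agree on some ball, and hence everywhere. Local decompositions therefore patch together over any simply connected open set.

\subsection{A Liouville theorem for multivalued maps}

Let $\Phi$ be a continuous map from an open set $O\subseteq M$ to the $k$-th symmetric power of $M$. A point is \emph{regular} if, near it, $\Phi=\sum_{j=1}^k[\varphi_j]$ for conformal maps $\varphi_j$, not necessarily distinct. The induction on $k$ in the next proof is a standard device in Almgren's theory of multivalued functions \cite{Almgren}.

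\begin{theorem}
\label{thm:liouville}
Suppose that every isolated branch of $\Phi$ is a conformal map. Then there is a closed set $\Sigma\subseteq O$, locally contained in finitely many submanifolds of codimension two, off which $\Phi$ is locally a sum of isolated branches. If $n\geq3$, every point of $O$ is regular.
\end{theorem}
\begin{proof}
We may assume that $O$ is connected. Let $Z\subseteq O$ be the closed set where all $k$ points of $\Phi$ coincide. Near a point outside $Z$, the map $\Phi$ splits as a sum of two continuous maps of smaller degree with disjoint supports. Each of these satisfies the hypothesis, so we can argue by induction on $k$. If $Z=O$, and in particular if $k=1$, then $\Phi$ consists of a single isolated branch and there is nothing to prove.

\emph{The case $n\geq3$.} By induction, every point outside $Z$ is regular. Let $\Omega$ be the open set of regular points at which the $k$ germs are not all equal. Then $O\setminus Z\subseteq\Omega$, so $\Omega$ is not empty. We show that $\Omega=O$.

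If not, there is a small geodesic ball $\mathcal B\subseteq\Omega$, with centre $x_0$, whose boundary contains a point $z\in O\setminus\Omega$. On $\mathcal B$ we can write $\Phi=\sum_j[\varphi_j]$, with $\varphi_1\neq\varphi_2$. By Lemma \ref{lem:bounded}, the jet of each $\varphi_j$ extends, as a solution of the differential equation in $J$, to the closed radius $[x_0,z]$. By smooth dependence on parameters, we can solve the equation with the same initial values along all nearby geodesics issuing from $x_0$. This gives smooth maps $\tilde\varphi_j$ on a neighbourhood of $[x_0,z]$ which agree with $\varphi_j$ inside $\mathcal B$. We do not yet know that they are conformal outside $\mathcal B$.

By continuity from inside $\mathcal B$, the maps $\tilde\varphi_1$ and $\tilde\varphi_2$ have jets in $J$ at $z$. These jets are distinct, by uniqueness for the differential equation. Lemma \ref{lem:coincidence} provides a neighbourhood $O_1$ of $z$, not containing $x_0$, in which $\tilde Z=\{\tilde\varphi_1=\tilde\varphi_2\}$ lies in a submanifold of codimension two. Choose a neighbourhood $O_2$ of $z$ so small that, for $x\in O_2$, the segment $[x_0,x]$ lies in $\mathcal B\cup O_1$ and in the domain of the $\tilde\varphi_j$. The directions at $x_0$ which meet $\tilde Z\cap O_1$ form a null set. So, for a dense set of $x\in O_2$, the segment $[x_0,x]$ avoids $\tilde Z\cap O_1$.

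We claim that every such segment lies in $\Omega$. Along any initial subsegment contained in $\Omega$, the maps $\varphi_j$ continue to conformal maps on a thin tube, with sum $\Phi$. These continuations equal the $\tilde\varphi_j$, again by uniqueness. If $x'$ were the first point of the segment outside $\Omega$, continuity would therefore give $\Phi(x')=\sum_j[\tilde\varphi_j(x')]$. But $x'\in O_1\setminus\tilde Z$, so $\Phi(x')$ contains two distinct points. Hence $x'\notin Z$ and so $x'\in\Omega$, a contradiction.

It follows that, at a dense set of points of $O_2$, we have $\Phi=\sum_j[\tilde\varphi_j]$ and each $\tilde\varphi_j$ is conformal. Both statements extend to all of $O_2$ by continuity. So $z\in\Omega$, contrary to its choice. Thus every point is regular. By Lemma \ref{lem:coincidence}, we may take for $\Sigma$ the set where two distinct germs have the same value.

\emph{The case $n=2$.} We show by induction that $x\mapsto\sum_{y\in\Phi(x)}f(y)$ is holomorphic near $z$ whenever $f$ is holomorphic near the points of $\Phi(z)$. This is known for $z\notin Z$. For $z\in Z$, choose a holomorphic coordinate $w$ near the single point of $\Phi(z)$, and put
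\[ m(x)=\frac1k\sum_{y\in\Phi(x)}w(y),\qquad p_j(x)=\sum_{y\in\Phi(x)}(w(y)-m(x))^j\quad(2\leq j\leq k). \]
The $p_j$ are continuous and holomorphic off $Z$, and their common zero set is $Z$. By Rad\'o's theorem, a continuous function which is holomorphic off its zero set is holomorphic, so the $p_j$ are holomorphic. If they all vanish near $z$, then $m$ is an isolated branch there, and is holomorphic by hypothesis. Otherwise $z$ is isolated in $Z$, and is a removable singularity of $m$.

In either case, the numbers $w(y)$ are the roots of a monic polynomial with holomorphic coefficients, which completes the induction. Off a discrete set, the distinct roots of such a polynomial have locally constant multiplicities. We take this discrete set as $\Sigma$.
\end{proof}

{\small
\begin{thebibliography}{WWZ26}

\bibitem[Alm00]{Almgren} F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

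\bibitem[B\"ar07]{Bar} C.~B\"ar, \emph{Conformal structures in noncommutative geometry}, J. Noncommut. Geom. \textbf{1} (2007), 385--395.

\bibitem[BG03]{BG} E.~Breuillard and T.~Gelander, \emph{On dense free subgroups of Lie groups}, J. Algebra \textbf{261} (2003), 448--467.

\bibitem[CG19]{CG} A.~Chirvasitu and D.~Goswami, \emph{Existence and rigidity of quantum isometry groups for compact metric spaces}, arXiv:1902.09732.

\bibitem[ES68]{ES} D.~Epstein and M.~Shub, \emph{Expanding endomorphisms of flat manifolds}, Topology \textbf{7} (1968), 139--141.

\bibitem[Fer96]{Ferrand} J.~Ferrand, \emph{The action of conformal transformations on a Riemannian manifold}, Math. Ann. \textbf{304} (1996), 277--291.

\bibitem[Gos20]{Goswami} D.~Goswami, \emph{Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds}, Adv. Math. \textbf{369} (2020); arXiv:1805.05765.

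\bibitem[GJ18]{GJ} D.~Goswami and S.~Joardar, \emph{Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds}, Geom. Funct. Anal. \textbf{28} (2018), 146--178.

\bibitem[GR17]{GR} D.~Goswami and S.~Roy, \emph{Faithful actions of locally compact quantum groups on classical spaces}, Lett. Math. Phys. \textbf{107} (2017), 1375--1390.

\bibitem[Hua13]{Huang} H.~Huang, \emph{Faithful compact quantum group actions on connected compact metrizable spaces}, J. Geom. Phys. \textbf{70} (2013), 232--236.

\bibitem[Kob72]{Kobayashi} S.~Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem[LS14]{LS} T.~Liimatainen and M.~Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. \textbf{21} (2014), 341--361; arXiv:1209.1285.

\bibitem[Mar91]{Margulis} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

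\bibitem[MR24]{MR} A.~Masters and A.~Rennie, \emph{Conformal transformations and equivariance in unbounded KK-theory}, arXiv preprint, December 2024.

\bibitem[Oba71]{Obata} M.~Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem[Sch95]{Schoen} R.~Schoen, \emph{On the conformal and CR automorphism groups}, Geom. Funct. Anal. \textbf{5} (1995), 464--481.

\bibitem[Voi23]{Voigt23} C.~Voigt, \emph{Infinite quantum permutations}, Adv. Math. \textbf{415} (2023); arXiv:2208.01310.

\bibitem[Voi26]{Voigt26} C.~Voigt, \emph{An introduction to quantum symmetries}, arXiv:2603.25141.

\bibitem[Wan95]{Wang95} S.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem[Wan98]{Wang98} S.~Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), 195--211.

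\bibitem[WWZ26]{WWZ} S.~Wang, Z.~Wang and M.~Zediker, \emph{The quantum fundamental group}, arXiv:2611.17485.

\bibitem[Wol11]{Wolf} J.~A. Wolf, \emph{Spaces of constant curvature}, sixth edition, AMS Chelsea, 2011.

\end{thebibliography}
}

\end{document}
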